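# Uniform-in-Time Convergence of the SAV Block-Centered Finite Difference Method for Gradient Flows: A Sharp Step-Size Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar auxiliary variable Crank–Nicolson scheme with block-centered finite differences (SAV/CN-BCFD) is known to be second-order accurate on bounded time intervals if $\Delta t\le Ch$. We determine when it is accurate for all time. Suppose that the solution tends to a linearly stable equilibrium $\phi_\infty$. For $L^2$ gradient flows the error is $O(\Delta t^2+h^2)$ in the discrete $H^2$ and maximum norms, uniformly on $[0,\infty)$ and with no relation between $\Delta t$ and $h$. For $H^{-1}$ gradient flows the same holds if $\max F''(\phi_\infty)$ lies below $(M\Delta t\sum_i4h_i^{-2})^{-1}$ by any fixed margin. Above this threshold the long-time error is bounded away from zero for almost all starting values, although the scheme is energy stable. The hypothesis on the solution is verified for an open dense set of initial data for the Allen–Cahn equation, and for the Cahn–Hilliard equation for almost every rectangle and mass.

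## 1. Introduction

Gradient flows such as the Allen–Cahn and Cahn–Hilliard equations are usually computed over long times, and this is the main reason for asking that a scheme dissipate an energy. The scalar auxiliary variable (SAV) approach of Shen, Xu and Yang [20] gives linear schemes that dissipate a modified energy for every time step.

The first error estimates for SAV schemes are due to Shen and Xu [19]. Li, Shen and Rui [15] combined the Crank–Nicolson version with block-centered finite differences. In two dimensions they proved an $O(\Delta t^2+h^2)$ bound in the discrete $H^1$ norm on $[0,T]$, provided $\Delta t\le Ch$. Later work covers finite elements [6], arbitrary order [1], variable steps [12], and polynomial dependence on the inverse interface width [16]. All of these estimates concern a bounded time interval.

Less is known as $T\to\infty$. For standard discretizations, error bounds that are uniform in time along stable solutions go back to Heywood and Rannacher [11] and Larsson [13]. They rest on exponential decay of perturbations, which the SAV/CN scheme lacks for two reasons. First, an error in the auxiliary variable is never forgotten, so SAV schemes approach modified steady states, as Bouchriti, Pierre and Alaa showed [4]. Second, Crank–Nicolson with an extrapolated explicit term hardly damps high frequencies [2]. Step-size constraints for second-order SAV schemes are discussed in [22]. We know of no earlier uniform-in-time error estimate for the SAV/CN scheme.

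In this paper we show that the long-time accuracy of the scheme of [15] is decided by two numbers. One is $b_*=\max_xF''(\phi_\infty(x))$, where $F$ is the explicitly treated part of the potential and $\phi_\infty$ is the limit of the solution. The other is $\sigma=1/(M\Delta t)$ for the $L^2$ flow and $\sigma=1/(M\Delta t\sum_i4h_i^{-2})$ for the $H^{-1}$ flow.

- If $\phi_\infty$ is linearly stable and $b_*\le\sigma-\gamma$ for a fixed $\gamma>0$, the error is $O(\Delta t^2+h^2)$ for all time, in the discrete $H^2$ and maximum norms and in dimensions $d\le3$ (Theorem 4.1). This does not couple $\Delta t$ to $h$ for the $L^2$ flow, nor for the $H^{-1}$ flow when $b_*<0$.
- For analytic $F$ and nondegenerate limits, neither condition can be dropped (Theorem 5.1). In particular, the natural conjecture that the constant in [15] is independent of $T$ along stable solutions is false.
- For the double-well potential, generic solutions do tend to a linearly stable equilibrium (Theorem 6.1). For the Cahn–Hilliard equation we prove this for almost every rectangle and mass.

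We assume that $F$ is smooth, whereas $C^3$ suffices in [15], but we derive the regularity of the solution from that of the datum. The borderline $\sigma\to b_*$ and degenerate limits are not treated, and we do not track how the constants depend on the interface width.

The main tool is a stability estimate for the linearized scheme that needs no exponential decay. It allows forcing terms that do not tend to zero, as long as their increments are square summable. The spatial truncation error, the nonlinearity and the drift of the auxiliary variable all produce terms of this kind.

Section 2 describes the scheme. Section 3 contains the stability estimate and Section 4 the error estimates. Section 5 proves sharpness, and Section 6 treats the Allen–Cahn and Cahn–Hilliard equations.

We write $\tau=\Delta t$. Positive constants $c$ and $C$ may depend on the equation, the exact solution and $\gamma$, but never on the grid, on $\tau$ or on the number of steps.

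## 2. The SAV/CN-BCFD scheme

### 2.1. The gradient flow

Let $\Omega=\prod_{i=1}^d(0,\ell_i)$ with $d\le3$, and let
$$E(\phi)=\int_\Omega\Big(\frac\lambda2\phi^2+\frac12|\nabla\phi|^2+F(\phi)\Big)dx,\qquad \lambda\ge0,\quad F\in C^\infty(\mathbb R),\quad \inf F>0 .$$
With $M>0$ and homogeneous Neumann conditions, we consider
$$\phi_t=-G\mu,\qquad \mu=A\phi+F'(\phi),\qquad A=-\Delta+\lambda,\qquad G=M(-\Delta)^s. \tag{2.1}$$
The case $s=0$ is the $L^2$ flow and $s=1$ is the $H^{-1}$ flow. The auxiliary variable is $r(t)=(\int_\Omega F(\phi)\,dx)^{1/2}$.

Functions on $\Omega$ are identified with their even, $2\ell_i$-periodic extensions, and $H^p$, $C^p$ denote spaces of such extensions. This encodes the boundary conditions, and $H^{p+2}\subset C^p$. We assume throughout that $\phi(0)=\phi_0\in H^{12}$.

Let $\Pi v=v-s\bar v$, where $\bar v$ is the mean of $v$. An equilibrium is a smooth solution of $\Pi(A\phi_\infty+F'(\phi_\infty))=0$. Put
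$$b=F''(\phi_\infty),\qquad b_*=\max_{\overline\Omega}b,\qquad L=\Pi(A+b)\ \text{ on }\Pi L^2 .$$
We call $\phi_\infty$ *nondegenerate* if $0$ is not an eigenvalue of $L$, *stable* if all eigenvalues are positive, and *unstable* if one is negative. Our hypothesis on the solution is:

**(H)** $\phi\in C([0,\infty);H^{12})$, and $\phi(t)$ converges in $H^2$ to a nondegenerate equilibrium $\phi_\infty$.

**Lemma 2.1.** *If (H) holds and $\phi_\infty$ is stable, then for some $\alpha>0$*
$$\|\phi-\phi_\infty\|_{C^6}+\|\phi_t\|_{C^6}+\|\phi_{tt}\|_{C^2}\le Ce^{-\alpha t},\qquad \int_0^\infty\|\phi_{tt}\|_{C^4}^2\,dt\le C .$$

*Proof.* The map $u\mapsto F'(u)$ is smooth and bounded on bounded sets of $H^p$, $p\ge2$. Also $\|Ge^{-tGA}\|_{H^p\to H^{p+1}}\le Ct^{-3/4}$ for $t\le1$. Duhamel's formula therefore bounds $\phi$ in every $H^p$ for $t\ge1$. For large $t$, the function $u=\phi-\phi_\infty\in\Pi L^2$ satisfies
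$$\tfrac12\tfrac{d}{dt}\|G^{-1/2}u\|_{L^2}^2\le-(c-C\|u\|_{C^0})\|u\|_{L^2}^2\le-c'\|G^{-1/2}u\|_{L^2}^2 .$$
By interpolation, $u$ decays exponentially in every $H^p$. By (2.1), so do $\phi_t$ and $\phi_{tt}$.

On $[0,1]$ the equation gives $\phi_t\in C(H^8)$ and $\phi_{tt}\in C(H^{8-4s})$. If $s=1$, then $GF'(\phi)\in L^2(H^{10})$. Linear parabolic regularity gives $\phi\in L^2(H^{14})$, and hence $\phi_{tt}\in L^2(H^6)$. ∎

We extend the solution by $\phi(t)=\phi_0+t\phi_t(0)$ for $t<0$, and write $t_n=n\tau$, $\phi^n=\phi(t_n)$.

### 2.2. Spatial discretization

Let $h_i=\ell_i/N_i$ and $h=\max h_i$, with no restriction on the ratios $h_i/h_j$. Grid functions are defined at the $J=\prod N_i$ cell centers, and continuous functions are restricted to the grid without change of notation.

As in [15], $d_i$ is the difference quotient from centers to faces, set to zero on boundary faces, and $D_i$ is the difference quotient from faces to centers. Put $\mathbf d=(d_i)_i$, $\Delta_h=\sum_iD_id_i$, $A_h=-\Delta_h+\lambda$ and $G_h=M(-\Delta_h)^s$. The discrete $L^2$ product and norm, on centers or on faces, are $(\cdot,\cdot)$ and $\|\cdot\|$. Thus $(-\Delta_hu,v)=(\mathbf du,\mathbf dv)$. The discrete $H^j$ norm is
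$$\|v\|_j=\|(I-\Delta_h)^{j/2}v\|.$$

On grid functions, $\Pi$ is formed with the discrete mean. Let $V_h$ be its range, and let $K=(G_h|_{V_h})^{-1}\Pi$. Define
$$\Lambda=\sum_{i=1}^d\frac4{h_i^2},\qquad \sigma=\frac1{M\tau\Lambda^s}. \tag{2.2}$$

The functions $\psi_{\mathbf k}=\prod_i\cos(\pi k_ix_i/\ell_i)$, $0\le k_i<N_i$, form an orthogonal eigenbasis of each $-D_id_i$. The eigenvalues $4h_i^{-2}\sin^2(\pi k_i/2N_i)$ lie between $4k_i^2/\ell_i^2$ and $\pi^2k_i^2/\ell_i^2$. Hence $K$ is uniformly bounded and commutes with $\Delta_h$, and
$$\tau^{-1}(Ky,y)\ge\sigma\|y\|^2,\qquad \tau^{-1}(Ky,-\Delta_hy)\ge\sigma\|\mathbf dy\|^2\qquad(y\in V_h). \tag{2.3}$$
For functions $w$ on $\Omega$, Taylor's formula gives
$$\|w\|_2\le C\|w\|_{C^2},\qquad \|(\Delta_h-\Delta)w\|_j\le Ch^2\|w\|_{C^{4+j}}\ \ (j=0,2),\qquad \Big|(w,1)-\int_\Omega w\Big|\le Ch^2\|w\|_{C^2}. \tag{2.4}$$

**Lemma 2.2.** *For $j=0,1,2$ we have $\|v\|_\infty\le C\|v\|_2$ and $\|uv\|_j\le C\|u\|_2\|v\|_j$. If $\Phi$ is smooth and $\|u\|_2,\|v\|_2\le B$, then $\|\Phi(u)\|_2\le C_B$ and $\|\Phi(u)-\Phi(v)\|_j\le C_B\|u-v\|_j$.*

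*Proof.* After normalization, the $\psi_{\mathbf k}$ form a uniformly bounded orthonormal system, and so do the nonzero $d_i\psi_{\mathbf k}$ for each $i$. Since $\sum_{\mathbf k}(1+|\mathbf k|^2)^{-2}<\infty$, the Hausdorff–Young and Hölder inequalities give
$$\|v\|_\infty+\|\mathbf dv\|_{L^4_h}\le C\|v\|_2,\qquad \|v\|_{L_h^4}\le C\|v\|_1 .$$
Let $u^\sharp$ be the average of the two values adjacent to a face, and let $\pm$ mark the two faces of a cell in direction $i$. Then
$$d_i(uv)=u^\sharp d_iv+v^\sharp d_iu,\qquad D_id_i(uv)=uD_id_iv+vD_id_iu+\sum_\pm(d_iu\,d_iv)_\pm ,$$
and $|D_id_i\Phi(u)|\le C_B(|D_id_iu|+\sum_\pm|d_iu|_\pm^2)$. These give the bounds for $uv$ and $\Phi(u)$. The last bound follows from $\Phi(u)-\Phi(v)=(u-v)\int_0^1\Phi'(v+\zeta(u-v))\,d\zeta$. ∎

**Lemma 2.3.** *Let $\phi_\infty$ be nondegenerate, let $L_h=\Pi(A_h+b)$ on $V_h$, and let $h$ be small. Then $L_h$ has no eigenvalue in $(-c,c)$. If $\phi_\infty$ is unstable, $L_h$ has a negative eigenvalue. If $\phi_\infty$ is stable, then*
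$$(L_hv,v)\ge c\|v\|_1^2\qquad(v\in V_h). \tag{2.5}$$

*Proof.* Suppose that $L_hv_h=\nu_hv_h$, $\|v_h\|=1$ and $\nu_h\to\nu$ as $h\to0$. Then $\|v_h\|_2\le C$, so the cosine interpolants of $v_h$ are bounded in $H^2$. A subsequence converges uniformly to some $v\in\Pi H^2$ with $\|v\|_{L^2}=1$. Passing to the limit in $(v_h,(A_h+b-\nu_h)\Pi\psi_{\mathbf k})=0$ gives $Lv=\nu v$. This proves the first claim.

Since $L_h\ge\min b$, the same argument gives $L_h\ge c$ in the stable case. Together with $(L_hv,v)\ge\|v\|_1^2-C\|v\|^2$, this yields (2.5). In the unstable case, let $w$ be an eigenfunction of $L$ with negative eigenvalue. By (2.4), $(L_h\Pi w,\Pi w)<0$ for small $h$. ∎

### 2.3. The fully discrete scheme

For any sequence, including $\phi^n$, write
$$\delta v^n=v^n-v^{n-1},\qquad v^{n+1/2}=\tfrac12(v^{n+1}+v^n),\qquad \tilde v^{n+1/2}=\tfrac12(3v^n-v^{n-1})=v^{n+1/2}-\tfrac12\delta^2v^{n+1}.$$
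Let $Q(Z)=(F(Z),1)^{1/2}$. Its gradient and Hessian are
$$q(Z)=\frac{F'(Z)}{2Q(Z)},\qquad D^2Q(Z)=\frac{F''(Z)-2\,q\otimes q}{2Q(Z)},$$
where $(q\otimes q)v=(q,v)q$. With $q^n=q(\tilde Z^{n+1/2})$, the SAV/CN-BCFD scheme of [15] is
$$\delta Z^{n+1}=-\tau G_hW^{n+1/2},\qquad W^{n+1/2}=A_hZ^{n+1/2}+2R^{n+1/2}q^n,\qquad \delta R^{n+1}=(q^n,\delta Z^{n+1}) \tag{2.6}$$
for $n\ge0$. Eliminating $W$ gives $\delta Z^{n+1}\in V_h$ and
$$\tau^{-1}K\delta Z^{n+1}+\Pi\big(A_hZ^{n+1/2}+2R^{n+1/2}q^n\big)=0. \tag{2.7}$$
This is a linear system for $\delta Z^{n+1}$ whose matrix $\tau^{-1}K+\frac12A_h+\Pi\,q^n\otimes q^n$ is positive definite on $V_h$. Testing it with $\delta Z^{n+1}$ gives the energy law of [15]:
$$E_d^{n+1}-E_d^n=-\tau^{-1}(K\delta Z^{n+1},\delta Z^{n+1}),\qquad E_d^n=\tfrac12(A_hZ^n,Z^n)+(R^n)^2. \tag{2.8}$$

The starting values are $(Z^0,Z^{-1},R^0)\in\mathbb R^{2J+1}$. Prescribing $Z^{-1}$ is the same as prescribing the first predictor $\tilde Z^{1/2}$. The *exact starting values* are $(\phi^0,\phi^{-1},r(0))$, which can be computed from $\phi_0$.

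## 3. Uniform stability of the linearized scheme

For a grid function $v$, and for a sequence $v^n\in V_h$, put
$$[v]^2=\tau^{-1}\|v\|^2+\|v\|_1^2,$$
$$\mathcal L^nv=\tau^{-1}K\delta v^{n+1}+\Pi\big(A_hv^{n+1/2}+b\,\tilde v^{n+1/2}\big)=\tau^{-1}K\delta v^{n+1}+L_hv^{n+1/2}-\tfrac12\Pi(b\,\delta^2v^{n+1}).$$

**Theorem 3.1.** *Let $b$ be any smooth function for which (2.5) holds and $\max b\le\sigma-\gamma$, where $\gamma>0$. There are $\tau_0\in(0,1]$ and $C$, independent of the grid and of $N$, with the following property. If $\tau\le\tau_0$ and $\mathcal L^nv=\Pi(f^n+g^n+k^n)$ for $0\le n<N$, then*
$$\max_{n\le N}\|v^n\|_2^2+\sum_{n=1}^N[\delta v^n]^2\le C\mathcal D^2,$$
*where*
$$\mathcal D^2=\|v^0\|_2^2+\|v^{-1}\|_2^2+\sum_{n=0}^{N-1}\big(\tau\|f^n\|_2^2+\|k^n\|_1^2\big)+\max_{0\le n<N}\|g^n\|^2+\sum_{n=1}^{N-1}[\delta g^n]^2 .$$

*Proof.* From (2.5) and $\|\Delta_hv\|\le\|L_hv\|+C\|v\|$ we get $\|v\|_2\le C\|L_hv\|$ on $V_h$.

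***Step 1*** (Removal of $g$). Let $u^{n+1}=L_h^{-1}\Pi g^n$ for $0\le n<N$, and let $u^{-1}=u^0=u^1$. Then
$$\max_n\|u^n\|_2^2+\sum_{n=1}^N\big(\tau^{-1}\|\delta u^n\|_2^2+\|L_h\delta u^n\|_1^2\big)\le C\mathcal D^2,$$
$$\mathcal L^nu=\Pi g^n+\tau^{-1}K\delta u^{n+1}-\tfrac12L_h\delta u^{n+1}-\tfrac12\Pi(b\,\delta^2u^{n+1}).$$
In the equation for $v-u$, the second term on the right can be included in $f^n$ and the last two in $k^n$. This changes $\mathcal D$ by at most a constant factor. We may therefore assume $g=0$.

***Step 2*** (An inequality for real sequences). Let $B=\max|b|$ and $\kappa=\gamma/(4B+4\gamma)$. Every $a\in[\min b,\max b]$ satisfies $a+\gamma/2\le(1-\kappa)\sigma$. Indeed, if $\sigma\le2(B+\gamma)$ then $\kappa\sigma\le\gamma/2$, and otherwise $(1-\kappa)\sigma\ge B+\gamma$.

For real numbers $y^0,\dots,y^N$ we have $\frac12\sum_{n=1}^Ny^n\delta y^n=S-\frac14(y^0)^2$, where
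$$S=\frac14\Big((y^N)^2+\sum_{n=1}^N(\delta y^n)^2\Big)\le\sum_{n=1}^N(y^n)^2+\frac12(y^0)^2 .$$
Since $aS\le(a+\gamma/2)^+S-\gamma S/2$, it follows that
$$\frac a2\sum_{n=1}^Ny^n\delta y^n\le(1-\kappa)\sigma\sum_{n=1}^N(y^n)^2-\frac\gamma8\sum_{n=1}^N(\delta y^n)^2+C(y^0)^2. \tag{3.1}$$

***Step 3*** (Two energy estimates). Put $y^n=\delta v^n$ and
$$Y^2=\sum_{n=1}^N[y^n]^2,\qquad I_1=\sum_{n=1}^N\tau^{-1}(Ky^n,y^n),\qquad I_2=\sum_{n=1}^N\Big(\tau^{-1}(Ky^n,-\Delta_hy^n)+\|\mathbf d\delta y^n\|^2\Big).$$
Test the $n$th equation with $y^{n+1}$ and sum over $n$. The terms with $L_h$ telescope. By (3.1) at each cell and (2.3), the terms with $b$ contribute at most $(1-\kappa)I_1+C\mathcal D^2$. Hence
$$I_1\le C(\mathcal D^2+\mathcal DY). \tag{3.2}$$

Next test with $L_hy=-\Delta_hy+\Pi((\lambda+b)y)$, where $y=y^{n+1}$. The four resulting terms satisfy
$$\begin{aligned}
\tau^{-1}(Ky,L_hy)&\ge\tau^{-1}(Ky,-\Delta_hy)-C\tau^{-1}(Ky,y)^{1/2}\|y\|,\\
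(L_hv^{n+1/2},L_hy)&=\tfrac12\big(\|L_hv^{n+1}\|^2-\|L_hv^n\|^2\big),\\
(b\,\delta y,L_hy)&\le(b^\sharp\,\mathbf d\delta y,\mathbf dy)+C\|\delta y\|\,\|y\|_1,\\
|(f^n+k^n,L_hy)|&\le C\big(\|f^n\|_2\|y\|+\|k^n\|_1\|y\|_1\big).
\end{aligned}$$
Sum over $n$, apply (3.1) at each face with $a=b^\sharp$, and use (2.3). Since $\sum_{n=1}^N\|\delta y^n\|^2\le C(\mathcal D^2+\tau Y^2)$, we obtain
$$\|v^N\|_2^2+I_2\le C\big(\mathcal D^2+\mathcal DY+I_1^{1/2}Y+\tau^{1/2}Y^2\big). \tag{3.3}$$

***Step 4*** (Control of $Y$). For both values of $s$ we have $\sum_{n=1}^N\tau^{-1}\|y^n\|^2\le M(I_1+I_2)$. For $1\le n<N$, let $z^n=y^{n+1}+y^n$. Subtracting consecutive equations gives
$$\tfrac12L_hz^n=-\tau^{-1}K\delta y^{n+1}+\Pi\big(\tfrac12b\,\delta^2y^{n+1}+\delta f^n+\delta k^n\big).$$
Test with $z^n$, and use (2.5) and the Cauchy–Schwarz inequality in $\|\cdot\|$. This gives
$$\sum_{n=1}^{N-1}\|z^n\|_1^2\le C\Big(\mathcal D^2+\sum_{n=1}^N\tau^{-1}\|y^n\|^2\Big).$$
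Now $2y^{n+1}=z^n+\delta y^{n+1}$ and $y^1=y^0+\delta y^1$. Therefore $Y^2\le C(\mathcal D^2+I_1+I_2)$, and (3.2)–(3.3) yield
$$\|v^N\|_2^2+Y^2\le C\big(\mathcal D^2+\mathcal DY+\mathcal D^{1/2}Y^{3/2}+\tau^{1/2}Y^2\big).$$
For small $\tau$, Young's inequality gives $\|v^N\|_2^2+Y^2\le C\mathcal D^2$. The same argument applies to every smaller $N$. ∎

## 4. Error estimates

Set $e^n=Z^n-\phi^n$ and
$$\mathcal E=\tau^2+h^2+\|e^0\|_2+\|e^{-1}\|_2+|R^0-r(0)| .$$
For exact starting values, $\mathcal E=\tau^2+h^2$.

**Theorem 4.1.** *Assume (H) with $\phi_\infty$ stable, and let $\gamma>0$. There are $\mathcal E_0,C>0$ such that, whenever $\mathcal E\le\mathcal E_0$ and*
$$b_*\le\sigma-\gamma, \tag{4.1}$$
*the solution of (2.6) satisfies*
$$\sup_{n\ge0}\Big(\|Z^n-\phi^n\|_\infty+\|Z^n-\phi^n\|_2+|R^n-r(t_n)|+\|W^{n+1/2}-\mu(t_{n+1/2})\|\Big)\le C\mathcal E. \tag{4.2}$$
*For the $H^{-1}$ flow we also have*
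$$\sum_{n=0}^\infty\tau\,\|\mathbf dW^{n+1/2}-\mathbf d\mu(t_{n+1/2})\|^2\le C\mathcal E^2. \tag{4.3}$$

For $s=0$, condition (4.1) holds for all small $\tau$. For $s=1$ and $b_*<0$, it holds for all $\tau$ and $h$, with $\gamma=-b_*$.

Two lemmas precede the proof. Throughout we assume $\mathcal E\le1$.

**Lemma 4.2.** *Under the assumptions of Theorem 4.1,*
$$\tau^{-1}K\delta\phi^{n+1}+\Pi\big(A_h\phi^{n+1/2}+F'(\tilde\phi^{n+1/2})\big)=\Pi(T_\infty+T^n),\qquad \|T_\infty\|^2+\sum_{n\ge0}\tau\|T^n\|_2^2\le C\mathcal E^2 .$$
*Moreover, the constants $e_0^n=(I-\Pi)e^n$ satisfy $\sup_{n\ge-1}|e_0^n|^2+\sum_{n\ge1}[\delta e_0^n]^2\le C\mathcal E^2$.*

*Proof.* Let $\hat\mu^n=\tau^{-1}\int_{t_n}^{t_{n+1}}\mu\,dt$, so that $\delta\phi^{n+1}=-\tau G\hat\mu^n$. The identity holds with $T_\infty=(A_h-A)\phi_\infty$ and $T^n=T_1^n+T_2^n+T_3^n$, where
$$T_1^n=K(G_h-G)\hat\mu^n,\quad T_2^n=(A_h-A)(\phi^{n+1/2}-\phi_\infty),\quad T_3^n=A\phi^{n+1/2}+F'(\tilde\phi^{n+1/2})-\hat\mu^n .$$
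If $s=0$, then $T_1^n=0$. If $s=1$, then $\|Kw\|_2\le C\|w\|$, and $G_h-G$ annihilates the constant $\lim_{t\to\infty}\mu$. So (2.4) and Lemma 2.1 give
$$\|T_\infty\|\le Ch^2,\qquad \|T_1^n\|_2+\|T_2^n\|_2\le Ch^2e^{-\alpha t_n}.$$
Taylor's formula gives
$$\|T_3^n\|_{C^2}+\|\hat\mu^n-\mu(t_{n+1/2})\|_{C^2}\le C\tau\int_{t_{n-1}}^{t_{n+1}}\big(\|\phi_{tt}\|_{C^4}+\|\phi_t\|_{C^2}^2\big)dt, \tag{4.4}$$
and both functions are $O(\tau^2)$ in $C^0$. Squaring and summing proves the bound for $T^n$.

If $s=0$, then $e_0^n=0$. If $s=1$, the scheme and the equation both conserve mass, so (2.4) gives $|\delta e_0^n|\le Ch^2\tau e^{-\alpha t_n}$ for $n\ge1$. ∎

Define
$$X_N^2=\max_{-1\le n\le N}\|e^n\|_2^2+\sum_{n=1}^N[\delta e^n]^2,\qquad \eta^n=R^n-Q(Z^n),\qquad \theta^n=R^{n+1/2}-Q(\tilde Z^{n+1/2})-\eta^n .$$
Then
$$2R^{n+1/2}q^n=F'(\tilde Z^{n+1/2})+2(\eta^n+\theta^n)q^n. \tag{4.5}$$
We estimate $\eta^n$ by Taylor expansion of $Q$, as Ma, Qiu and Yang [16] did for the first-order scheme.

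**Lemma 4.3.** *Under the assumptions of Theorem 4.1, if $N\ge1$ and $X_{N-1}\le1$, then*
$$\max_{0\le n<N}\big(|\eta^n|^2+|\theta^n|^2\big)+\sum_{n=0}^{N-1}\tau|\theta^n|^2+\sum_{n=1}^{N-1}\tau^{-1}|\delta\eta^n|^2\le C(\mathcal E^2+\tau X_N^2).$$

*Proof.* By Lemma 2.1 and the assumption $X_{N-1}\le1$,
$$\max_{-1\le n<N}\|Z^n\|_2^2+\sum_{n=1}^{N-1}[\delta Z^n]^2\le C. \tag{4.6}$$
On sets bounded in $\|\cdot\|_\infty$ we have $\|D^2Q\,w\|\le C\|w\|$ and $|D^3Q(w,w,w)|\le C\|w^2\|\,\|w\|$. Put
$$\omega_n=\tau^2e^{-\alpha t_n}+\|\delta e^n\|+\|\delta e^{n-1}\|.$$

Since $Z^n=\tilde Z^{n+1/2}-\frac12\delta Z^n$, the last equation of (2.6) gives, for $0\le n<N$,
$$\theta^n=\tfrac12(q^n,\delta^2Z^{n+1})+O(\|\delta Z^n\|^2),\qquad\text{so}\qquad|\theta^n|\le C\omega_{n+1}.$$
For $1\le n<N$, the midpoint rule for $Q(Z^n)-Q(Z^{n-1})$ gives
$$\delta\eta^n=\big(q(\tilde Z^{n-1/2})-q(Z^{n-1/2}),\delta Z^n\big)+O\big(\|(\delta Z^n)^2\|\,\|\delta Z^n\|\big).$$
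Both $\|\delta^2Z^n\|$ and $\|(\delta Z^n)^2\|$ are at most $C\omega_n$. Hence $|\delta\eta^n|\le C\omega_n\|\delta Z^n\|$.

By the definition of $X_N$ and by (4.6),
$$\max_{1\le n\le N}\omega_n^2+\tau\sum_{n=1}^N\omega_n^2\le C(\mathcal E^2+\tau X_N^2),\qquad \sum_{n=1}^{N-1}\|\delta Z^n\|^2\le C\tau .$$
The bounds for $\theta^n$ follow. Moreover $\sum\tau^{-1}|\delta\eta^n|^2\le C\max\omega_n^2$ and $(\sum|\delta\eta^n|)^2\le C\tau\sum\omega_n^2$. Finally, $|\eta^0|\le C\mathcal E$ by (2.4). ∎

*Proof of Theorem 4.1.* Suppose that $X_{N-1}\le1$. We drop the index $n+1/2$ on extrapolated quantities. Let
$$\mathcal N(w)=F'(\phi_\infty+w)-F'(\phi_\infty)-bw,\qquad a^n=\int_0^1\big(F''(\tilde\phi+\zeta\tilde e)-F''(\phi_\infty+\zeta\tilde e)\big)d\zeta ,$$
so that $F'(\tilde Z)-F'(\tilde\phi)=b\tilde e+\mathcal N(\tilde e)+a^n\tilde e$. By (2.7), (4.5) and Lemma 4.2, the sequence $v=\Pi e$ satisfies $\mathcal L^nv=-\Pi(f^n+g^n+k^n)$ with
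$$\begin{aligned}
f^n&=T^n+a^n\tilde e+2\theta^nq^n,\\
g^n&=T_\infty+be_0^n+\mathcal N(e^n)+2\eta^nq(Z^n),\\
k^n&=\tfrac12b\,\delta e_0^n+\mathcal N(\tilde e)-\mathcal N(e^n)+2\eta^n\big(q^n-q(Z^n)\big).
\end{aligned}$$

Lemmas 2.1 and 2.2 give $\|a^n\|_2\le Ce^{-\alpha t_n}$. On sets bounded in $\|\cdot\|_2$, Lemma 2.2 also gives $\|q(w)\|_2\le C$ and
$$\|q(w)-q(w')\|_j\le C\|w-w'\|_j,\qquad \|\mathcal N(w)-\mathcal N(w')\|_j\le C(\|w\|_2+\|w'\|_2)\|w-w'\|_j .$$
Since $\tilde e-e^n=\frac12\delta e^n$, we obtain for $0\le n<N$ (and $n\ge1$ in the third line)
$$\begin{aligned}
\|f^n\|_2&\le\|T^n\|_2+C\big(e^{-\alpha t_n}X_n+|\theta^n|\big),\\
\|g^n\|&\le C\big(\mathcal E+X_{N-1}^2+|\eta^n|\big),\\
[\delta g^n]&\le C\big([\delta e_0^n]+X_{N-1}[\delta e^n]+|\eta^{n-1}|\,[\delta Z^n]+\tau^{-1/2}|\delta\eta^n|\big),\\
\|k^n\|_1&\le C\big(|\delta e_0^n|+X_{N-1}\|\delta e^n\|_1+|\eta^n|\,\|\delta Z^n\|_1\big).
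\end{aligned}$$
Theorem 3.1 applies by Lemma 2.3 and (4.1). Together with Lemmas 4.2 and 4.3 and (4.6), it yields
$$X_N^2\le C_1\Big(\mathcal E^2+\tau X_N^2+X_{N-1}^4+\sum_{n=0}^{N-1}\tau e^{-2\alpha t_n}X_n^2\Big). \tag{4.7}$$

Fix $\rho\in(0,1]$ with $C_1\rho^2\le1/4$, and let $C_1\tau\le1/4$. If $X_{N-1}\le\rho$, the second and third terms on the right can be absorbed, for $N$ and for every smaller index. The sum $\sum_{n\ge0}\tau e^{-2\alpha t_n}$ is bounded. The discrete Gronwall inequality thus gives $X_N\le C_2\mathcal E$, with $C_2\ge1$ independent of $N$. Take $\mathcal E_0\le\rho/C_2$. Since $X_0\le\mathcal E$, induction shows that $X_N\le C_2\mathcal E$ for all $N$.

This bounds $\|e^n\|_2$ and $\|e^n\|_\infty$. The bound for $R^n=Q(Z^n)+\eta^n$ follows from Lemma 4.3 and (2.4). For the chemical potential,
$$W^{n+1/2}-\hat\mu^n=A_he^{n+1/2}+F'(\tilde Z)-F'(\tilde\phi)+2(\eta^n+\theta^n)q^n+T_\infty+T_2^n+T_3^n ,$$
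and each term is $O(\mathcal E)$ in $\|\cdot\|$. This proves (4.2).

For $s=1$ we also have $\Pi(W^{n+1/2}-\hat\mu^n)=-\tau^{-1}K\delta e^{n+1}-T_1^n$. Hence (4.3) follows from the bound on $X_N$ and from (4.4). ∎

**Remark 4.4.** On a bounded interval $[0,T]$, neither (H) nor (4.1) is needed. Lemmas 4.2 and 4.3 hold there with $\alpha=0$ and with $\phi_\infty$ replaced by $0$. Apply Theorem 3.1 with $b\equiv1$ if $s=0$, and with $b\equiv-\gamma$, $\gamma=2/\max\ell_i^2$, if $s=1$. Take $g=k=0$ and
$$-f^n=T^n+F'(\tilde Z)-F'(\tilde\phi)-b\tilde v+2(\eta^n+\theta^n)q^n .$$
This gives (4.7) with $\alpha=0$. So (4.2) and (4.3) hold on $[0,T]$ with $C=C(T)$, without the restriction $\tau\le Ch$.

## 5. Sharpness of the conditions

In this section $F$ is real analytic.

**Theorem 5.1.** *For each grid and each $\tau>0$ there is a set $\mathcal S\subset\mathbb R^{2J+1}$, a countable union of closed Lebesgue null sets, with the following property. Assume (H), and let $\gamma>0$. Suppose that either $\phi_\infty$ is unstable, or $s=1$ and*
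$$b_*\ge\sigma+\gamma. \tag{5.1}$$
*Then there are $c_*,h_0>0$, independent of the grid and of $\tau$, such that for $h\le h_0$ and all starting values outside $\mathcal S$,*
$$\limsup_{n\to\infty}\big(\|Z^n-\phi^n\|_\infty+|R^n-r(t_n)|\big)\ge c_*. \tag{5.2}$$
*If $\phi_\infty$ is not constant, (5.2) holds without the term $|R^n-r(t_n)|$.*

Neither alternative can occur for constant $F$, so we assume that $F$ is not constant. Write one step of (2.6) as $\Psi(Z,Z^-,R)=(Z^+,Z,R^+)$. This is an analytic map from $\mathbb R^{2J+1}$ into the subspace
$$\mathcal X=\{(Z,Z^-,R):Z-Z^-\in V_h\}.$$
A fixed point is called *unstable* if the derivative of $\Psi|_{\mathcal X}$ there has an eigenvalue of modulus greater than one.

We first show that almost no orbit converges to such a point. The argument is a classical use of center-stable sets, applied to optimization methods in [14].

**Lemma 5.2.** *Let $\Phi$ be a $C^1$ map of a Banach space with a fixed point $x_0$. Suppose that $D\Phi(x_0)$ is compact and has an eigenvalue of modulus greater than one. Then there are a closed ball $B$ centered at $x_0$ and a bounded projection $P\ne0$ such that the closed set $S_B=\{x:\Phi^n(x)\in B\text{ for all }n\ge0\}$ satisfies, for some constant $C_B$,*
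$$\|P(x-y)\|\le C_B\|(I-P)(x-y)\|\qquad(x,y\in S_B). \tag{5.3}$$

*Proof.* Let $P$ be the spectral projection for $|z|>1$, and let $P'=I-P$. There are $1<a_1<a_2$ and an equivalent norm $|w|=|Pw|+|P'w|$ such that
$$|D\Phi(x_0)Pw|\ge a_2|Pw|,\qquad |D\Phi(x_0)P'w|\le a_1|P'w|.$$
Choose $B$ so that $\Phi-D\Phi(x_0)$ has Lipschitz constant at most $(a_2-a_1)/4$ on $B$. For $x,y\in B$, let $w=x-y$ and $w'=\Phi(x)-\Phi(y)$. If $|Pw|>|P'w|$, then
$$|Pw'|>\tfrac12(a_1+a_2)|Pw|>|P'w'| .$$
Iterating shows that the orbits of $x$ and $y$ cannot both remain in $B$. ∎

**Lemma 5.3.** *The starting values whose orbits converge to an unstable fixed point lie in a countable union $\mathcal S$ of closed null sets.*

*Proof.* Cover the unstable fixed points by the interiors of countably many balls from Lemma 5.2, applied to $\Psi|_{\mathcal X}$. By (5.3), each $S_B$ lies in a Lipschitz graph over a proper subspace, so it is null in $\mathcal X$. Let $\mathcal S$ be the union of the closed sets $\Psi^{-n}(S_B)$, $n\ge1$. It suffices to show that $\Psi$ and $\Psi|_{\mathcal X}$ are submersions into $\mathcal X$ almost everywhere, because preimages of null sets are then null.

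Both maps are submersions wherever the derivative of $(Z^+,R^+)$ with respect to $(Z^-,R)$ is injective on $V_h\times\mathbb R$. Let $(\dot Z^-,\dot R)$ lie in its kernel, and put $\dot q=-\frac12D^2Q(\tilde Z)\dot Z^-$. By (2.6) and (2.7),
$$\Pi\big(\dot R\,q+(R+R^+)\dot q\big)=0,\qquad \dot R+(\dot q,Z^+-Z)=0 .$$
Testing the first equation with $Z^+-Z$ gives $R\dot R=0$. The kernel is therefore trivial wherever
$$R\cdot(R+R^+)\cdot\det\big(\Pi D^2Q(\tilde Z)|_{V_h}\big)\ne0 .$$

Each factor is analytic, so it remains to check that none vanishes identically on $\mathcal X$. If $R+R^+\equiv0$, then $Z^+$ is independent of $R$ by (2.7). Then $R^+-R=-2R$ is also independent of $R$, which is absurd.

At a constant state $Z=Z^-=u$, the eigenvalues of $D^2Q$ are positive multiples of $F''(u)$ on mean-zero functions and of $(\sqrt F)''(u)$ on constants. A positive nonconstant function on $\mathbb R$ is not affine. By analyticity, both numbers are nonzero for some $u$. ∎

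**Lemma 5.4.** *Let $(Z,Z,R)$ be a fixed point, and put $q=q(Z)$ and $\xi=R/Q(Z)$. On $V_h$ define*
$$H_+=\Pi\big(A_h+\xi F''(Z)+2(1-\xi)\,q\otimes q\big),\qquad H_-=\tau^{-1}K-\xi\,\Pi\big(F''(Z)-2\,q\otimes q\big).$$
*If $H_+$ or $H_-$ has a negative eigenvalue, the fixed point is unstable.*

*Proof.* For real $z\ne0$ and $v\in V_h$, the perturbation $(z^nv,\,z^n(q,v))$ of $(Z,R)$ solves the linearized scheme if $\mathcal P(z)v=0$, where
$$\mathcal P(z)=\frac{z-1}\tau K+\frac{z+1}2\,\Pi(A_h+2\,q\otimes q)+\frac{3-z^{-1}}2\,\xi\,\Pi\big(F''(Z)-2\,q\otimes q\big).$$
This symmetric operator is positive definite for large positive $z$ and negative definite for large negative $z$. Moreover $\mathcal P(1)=H_+$ and $\mathcal P(-1)=-2H_-$. By continuity of the extreme eigenvalues, $\mathcal P(z)$ is singular for some $z>1$ in the first case and for some $z<-1$ in the second. ∎

*Proof of Theorem 5.1.* Suppose that (5.2) fails, and put $\varrho=c_*+h^2$. We show that if $\varrho$ is small, the orbit converges to an unstable fixed point. Lemma 5.3 then gives the result.

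***Step 1*** (Convergence). By (2.8) and (2.3), $R^n$ is bounded and $\sum\|\delta Z^n\|^2<\infty$. For large $n$, Taylor's formula gives $|\delta\eta^n|\le C(\|\delta Z^n\|^2+\|\delta Z^{n-1}\|^2)$, so $\eta^n$ has a limit $\eta$. Every limit point $Z$ of $Z^n$ lies in $Z^0+V_h$ and satisfies
$$\Pi\big(A_hZ+2(Q(Z)+\eta)\,q(Z)\big)=0. \tag{5.4}$$
Thus $(Z,Z,R)$ is a fixed point for $R=Q(Z)+\eta$, and
$$\|Z-\phi_\infty\|_\infty+|\xi-1|\le C\varrho. \tag{5.5}$$

If $\phi_\infty$ is not constant, (5.5) follows from $\|Z-\phi_\infty\|_\infty\le c_*$ alone. To see this, fix $\mathbf k\ne0$ with $\int\phi_\infty\psi_{\mathbf k}\ne0$. Then $I:=\int F'(\phi_\infty)\psi_{\mathbf k}=-\int\phi_\infty A\psi_{\mathbf k}$ is nonzero. Testing (5.4) with $\psi_{\mathbf k}$ gives $\xi(I+O(\varrho))=I+O(\varrho)$.

The derivative of the left side of (5.4) in $Z$ is $H_+$. By (5.5), $H_+=L_h+O(\varrho)$ in operator norm, so it is invertible by Lemma 2.3. The limit points are therefore isolated. They form a connected set, because $Z^n$ is bounded and $\delta Z^n\to0$. Hence the orbit converges.

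***Step 2*** (Instability). If $\phi_\infty$ is unstable, then $H_+$ has a negative eigenvalue by Lemma 2.3, and Lemma 5.4 applies.

Now let $s=1$ and assume (5.1). Fix $0\ne\chi\in C_c^\infty(\Omega)$ supported where $b>b_*-\gamma/2$. Let $\varsigma=(-1)^{j_1+\dots+j_d}$ be the checkerboard grid function, and put
$$w=\varsigma\chi,\qquad v=-\Lambda^{-1}\Delta_hw\in V_h .$$
For small $h$, direct calculation gives $v=\varsigma(\chi+\Lambda^{-1}\Delta_h\chi)=w+O(h^2)$. Furthermore,
$$\tau^{-1}(Kv,v)=\sigma(w,v),\qquad (q(\phi_\infty),v)=-\Lambda^{-1}(\Delta_hq(\phi_\infty),w)=O(h^2).$$
Using (5.5) and $0<\sigma<b_*$, we find
$$(H_-v,v)\le\big(\sigma-b_*+\tfrac\gamma2\big)\|\chi\|^2+C\varrho\le-\tfrac\gamma2\|\chi\|^2+C\varrho .$$
This is negative for small $\varrho$, and Lemma 5.4 applies again. ∎

**Remark 5.5.** The instability is too slow to affect the order of convergence on bounded intervals. Let $s=1$, and linearize at a constant state with $\xi=1$ and $b>0$. A mode with $-\Delta_hv=\nu v$ has a multiplier $z<-1$ exactly when $M\tau\nu b>1$. For $M\tau\nu b=2$, the equation $\mathcal P(z)v=0$ gives $z=-1-Mb^2\tau+O(\tau^2)$. This mode grows like $e^{Mb^2t}$, at a rate that does not decrease as $\tau\to0$.

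## 6. Allen–Cahn and Cahn–Hilliard equations

We take the splitting used in [15], with a constant $C_0>0$:
$$F(\phi)=\frac{(\phi^2-1-\beta)^2}{4\epsilon^2}+C_0,\qquad \lambda=\frac\beta{\epsilon^2},\qquad\beta\ge0 .$$
Then $f(u):=\lambda u+F'(u)=(u^3-u)/\epsilon^2$, and
$$b_*=\frac{3\|\phi_\infty\|_{C^0}^2-1-\beta}{\epsilon^2}. \tag{6.1}$$
Fix an integer $p\ge12$. The space of initial data is $\mathcal H=H^p$ if $s=0$, and $\mathcal H=\{\phi_0\in H^p:\bar\phi_0=m\}$ if $s=1$.

**Theorem 6.1.** *Let either $s=0$ and $d\le3$, or $s=1$ and $d=2$ with $(\ell_1,\ell_2,m)$ outside a Lebesgue null set that depends only on $\epsilon$.*

*(a) For $\phi_0$ in an open dense subset of $\mathcal H$, hypothesis (H) holds with $\phi_\infty$ stable. For these data, (4.2) holds with no relation between $\tau$ and $h$ if $s=0$, and also if $s=1$, $|m|\le1$ and $\beta>3$.*

*(b) Let $s=1$. Fix any sequence of grids and time steps with $h,\tau\to0$ and $\sigma\to\sigma_\infty\in[0,\infty]$, and use exact starting values. For $\phi_0$ in a residual subset of $\mathcal H$, the following holds from some term of the sequence on. If $b_*<\sigma_\infty$, then (4.2) and (4.3) hold with $\mathcal E=\tau^2+h^2$. If $b_*>\sigma_\infty$, then (5.2) holds.*

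The main point is to exclude equilibria whose lowest eigenvalue is zero. For $s=0$ this follows from the argument of Casten and Holland [5] and Matano [17]. Step 1 below is in the spirit of the monotonicity results of Gurtin and Matano [9].

**Lemma 6.2.** *In the setting of Theorem 6.1, every equilibrium in $\mathcal H$ is either stable or unstable.*

*Proof.* Rescale $\Omega$ to the unit cube and put $a_i=\ell_i^{-2}$. Subscripts on $u$ denote derivatives. For an equilibrium $u$, let $\mathcal A=-\sum a_i\partial_i^2+f'(u)$, and let $\mathcal B$ be its quadratic form on $H^1(\Omega)$. Equilibria are real analytic, and so are Neumann solutions of $\mathcal Az=\text{const}$. We use two facts.

(U) An analytic solution of $\mathcal Aw=0$ with $w=\partial_nw=0$ on a side vanishes identically. This is uniqueness for the Cauchy problem.

(N) If $u$ is not unstable, $z\in\Pi H^1(\Omega)$ and $\mathcal B(z)=0$, then $z$ minimizes $\mathcal B$ on $\Pi H^1(\Omega)$. It is therefore an analytic Neumann solution of $\mathcal Az=\text{const}$.

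The function $w=u_i$ solves $\mathcal Aw=0$. It vanishes on the sides $x_i=0,1$ and has zero normal derivative on the others. Hence $\mathcal B(w)=\mathcal B(w^\pm)=0$. If $s=0$ and $u$ is not unstable, (N) and (U) give $u_i=0$ for all $i$. The constants $\pm1$ are stable and $0$ is unstable, which settles this case.

Now let $s=1$ and $d=2$. Equilibria are the zeros of
$$\mathcal F(u,\mu;a_1,a_2,m)=\big(-a_1u_{11}-a_2u_{22}+f(u)-\mu,\ \bar u-m\big)\in L^2\times\mathbb R,$$
where $(u,\mu)\in H^2\times\mathbb R$. The partial derivative in $(u,\mu)$ is Fredholm of index zero, and it is invertible exactly when $u$ is nondegenerate. Suppose that the full derivative is not onto. Varying $m$, $\mu$, $u$ and $a_i$ in turn shows that there is a Neumann function $v\ne0$ with
$$\mathcal Av=0,\qquad \bar v=0,\qquad \int u_{11}v=\int u_{22}v=0. \tag{6.2}$$
Steps 1–3 show that this is impossible if $u$ is not unstable and depends on both variables.

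***Step 1*** ($u$ is monotone). Suppose that $w=u_1$ changes sign. Choose $t>0$ so that $z=w^+-tw^-$ has mean zero. Then $\mathcal B(z)=0$, so (N) gives $z=\partial_1z=0$ on $x_1=0$. Since $|w|\le C|z|$, the same holds for $w$, which contradicts (U).

Thus $u_1$ has one sign. By the strong maximum principle and Hopf's lemma, $u_{11}$ has a strict sign on each of the sides $x_1=0$ and $x_1=1$. The same holds for $u_{22}$ on the other two sides.

***Step 2*** ($v$ changes sign on every side). Let $\Gamma_j=\int_{\{x_1=j\}}u_{11}v\,dx_2$ for $j=0,1$. Green's formula for $u_1$ and $v$ gives $\Gamma_0=\Gamma_1$. Since $\mathcal A(x_1u_1)=-2a_1u_{11}$, Green's formula for $x_1u_1$ and $v$ gives
$$\Gamma_1=2\int u_{11}v=0 .$$
By (U), $v$ does not vanish identically on a side. Step 1 now shows that $v$ takes both signs on each of the sides $x_1=0,1$. The sides $x_2=0,1$ are treated in the same way.

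***Step 3*** (Nodal domains). By Step 2 there are four boundary points, in cyclic order, at which the sign of $v$ alternates. Two disjoint paths in the square cannot join interlaced pairs of boundary points. Hence $\{v\ne0\}$ has at least three components.

Some nontrivial combination $z$ of the restrictions of $v$ to two of these components has mean zero, and $\mathcal B(z)=0$. By (N), $z$ is analytic. But $z$ vanishes on a third component, a contradiction.

***Step 4*** (Sard's theorem). The zeros of $\mathcal F$ at which the full derivative is onto form a smooth, second countable, three-dimensional manifold. Almost every $(a_1,a_2,m)$ is a regular value of its projection to the parameter space. Over a regular value, the partial derivative in $(u,\mu)$ is onto at every point of the manifold. Thus, for almost all parameters, an equilibrium that depends on both variables and is not unstable is stable.

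***Step 5*** (The remaining equilibria). Let $u=u(x_1)$ be nonconstant, and consider the one-dimensional analogue of $\mathcal F$. For $v$ as in (6.2), the calculation of Step 2 gives $u''(0)v(0)=0$. Here $u''(0)\ne0$, because $u'\not\equiv0$ solves a linear second-order equation and $u'(0)=0$. So $v(0)=v'(0)=0$, and $v=0$.

By Sard's theorem, for almost every $(a_1,m)$ all such $u$ are nondegenerate in one dimension. They are then isolated, hence countable. One of them is degenerate on the square only if $-\pi^2k^2a_2$ is an eigenvalue of $-a_1\partial_1^2+f'(u)$ for some $k\ge1$. This excludes countably many values of $a_2$. The set of parameters admitting a degenerate equilibrium of this form is a countable union of compact sets, so it is null by Fubini's theorem.

The case $u=u(x_2)$ is symmetric. Finally, $u\equiv m$ is degenerate only if $\pi^2(a_1k_1^2+a_2k_2^2)+f'(m)=0$ for some $\mathbf k\ne0$, which again defines a null set. ∎

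The proof of Theorem 6.1 uses three known results.

1. Equation (2.1) with this potential defines a global semiflow $S(t)$ that is smooth in the data and has precompact orbits [23, Ch. III]. By the smoothing argument of Lemma 2.1, this holds in $\mathcal H$. A stable equilibrium attracts a neighborhood of itself [10, Thm. 5.1.1].

2. If $E$ is analytic on a Hilbert space $V$ and $E''(u):V\to V'$ is Fredholm at a critical point $u$, then $|E(w)-E(u)|^{1-\vartheta}\le C\|E'(w)\|_{V'}$ near $u$, for some $\vartheta\in(0,\frac12]$ [7]. We apply this on $u+\Pi H^1$, at a limit point $u$ of an orbit. It gives $-\frac d{dt}(E(\phi)-E(u))^\vartheta\ge c\|G^{-1/2}\phi_t\|_{L^2}$ near $u$. With precompactness, every orbit therefore converges in $\mathcal H$ to a single equilibrium, as in [18, 21].

3. Let $A_0\ge0$ be self-adjoint in a Hilbert space. A strong solution of $\|w'+A_0w\|\le C\|(I+A_0)^{1/2}w\|$ on $(0,T]$ with $w(T)=0$ vanishes identically [3], [23, Ch. III, §6].

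*Proof of Theorem 6.1.* (a) By result 1, the data whose orbits converge to a stable equilibrium form an open set. By result 2 and Lemma 6.2, every other orbit converges to an unstable equilibrium. At such an equilibrium, $DS(1)=e^{-GL}$ is compact and has an eigenvalue greater than one. Lemma 5.2 then places the remaining data in countably many closed sets $S(n)^{-1}(S_B)$. By Baire's theorem, it suffices to show that these have empty interior.

Suppose that $\phi_0$ is an interior point of one of them. By (5.3), the range of $DS(n)(\phi_0)$ lies in the closed proper subset $\{\|Pw\|\le C_B\|(I-P)w\|\}$ of $\Pi H^p$.

On the other hand, $DS(n)(\phi_0)$ is the solution operator of $v'+A_0v=B_0(t)v$, where $A_0=GA$ and $B_0(t)v=-G(F''(\phi(t))v)$. The operator $A_0$ is self-adjoint in $\Pi H^p$, and $(I+A_0)^{-1/2}B_0(t)$ is uniformly bounded there. Hence $\|B_0(t)^*w\|\le C\|(I+A_0)^{1/2}w\|$. Result 3, applied to the adjoint equation, shows that $DS(n)(\phi_0)^*$ is injective. The range is therefore dense, a contradiction.

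It remains to check (4.1) for $s=1$, $|m|\le1$ and $\beta>3$. Let $u_-<u_+$ be the extreme values of a nonconstant equilibrium. The equation gives $f(u_+)\le\mu\le f(u_-)$, so $u_+^2+u_+u_-+u_-^2\le1$ and $u_\pm^2\le4/3$. The constant equilibrium satisfies the same bound. By (6.1), $b_*\le(3-\beta)/\epsilon^2<0$.

(b) Fix a grid and a time step. We claim that the map $\phi_0\mapsto(\phi^0,\phi^{-1},r(0))$ from $\mathcal H$ to $\mathbb R^{2J+1}$ is a submersion at every nonconstant $\phi_0$.

Take a variation $\psi$ that equals $y_j+z_j(x_1-x_1^j)^4$ near each cell center $x^j$. The variation of $\phi^0$ at $x^j$ is $y_j$. The variation of $\phi^{-1}=\phi_0+\tau G(A\phi_0+F'(\phi_0))$ is $24M\tau z_j$ plus a multiple of $y_j$. Both can thus be prescribed. The functions $1$ and $F'(\phi_0)$ are linearly independent. So we can change $\psi$ away from the centers to make $\int\psi=0$ and to prescribe $\int F'(\phi_0)\psi$. This proves the claim.

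The map is therefore continuous on $\mathcal H$ and open on an open dense subset. It follows that the preimage of the set $\mathcal S$ of Theorem 5.1 is meager. Remove these preimages, one for each term of the sequence, from the set in (a). Theorems 4.1 and 5.1 then give the two assertions. ∎

**Example.** Let $s=1$, $d=2$, $m=0$ and $\beta<2$, and suppose that
$$\int_\Omega\Big(\frac12|\nabla\phi_0|^2+\frac{(\phi_0^2-1)^2}{4\epsilon^2}\Big)dx<\frac{(2-\beta)^2|\Omega|}{36\,\epsilon^2}.$$
Data with one flat transition layer satisfy this when $\ell_1/\epsilon$ is large. Since the energy decreases, $3\|\phi_\infty\|_{C^0}^2>1+\beta$. Hence $b_*>0$, and $\phi_\infty$ is not constant. The same holds for all small $|m|$, so we may choose $(\ell_1,\ell_2,m)$ as in Theorem 6.1.

Refine with $N_1=N_2$ and $\tau=h$, so that $\sigma_\infty=0$. For generic data of this kind and exact starting values, $\sup_n\|Z^n-\phi^n\|_\infty\ge c_*$ on all sufficiently fine grids. By the inverse inequality $\|v\|_\infty\le Ch^{-1}\|v\|$, the constant in the error estimate of [15] cannot be independent of $T$.

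The accuracy tests in [15] use $\beta=0$, and the coarsening simulation uses $\beta=6$. For these data and a constant time step, the first choice needs $\tau=O(h^2)$ to be accurate for all time, while the second needs no relation between $\tau$ and $h$. The explicit Euler method is known to have spurious period-two solutions [8]. Here the energy law (2.8) forces $\delta Z^n\to0$, so the oscillation dies out and leaves an inaccurate state behind.

## References

[1] G. Akrivis, B. Li and D. Li, *Energy-decaying extrapolated RK–SAV methods for the Allen–Cahn and Cahn–Hilliard equations*, SIAM J. Sci. Comput., 41 (2019), pp. A3703–A3727.

[2] U. M. Ascher, S. J. Ruuth and B. T. R. Wetton, *Implicit-explicit methods for time-dependent partial differential equations*, SIAM J. Numer. Anal., 32 (1995), pp. 797–823.

[3] C. Bardos and L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal., 50 (1973), pp. 10–25.

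[4] A. Bouchriti, M. Pierre and N. E. Alaa, *Remarks on the asymptotic behavior of scalar auxiliary variable (SAV) schemes for gradient-like flows*, J. Appl. Anal. Comput., 10 (2020), pp. 2198–2219.

[5] R. G. Casten and C. J. Holland, *Instability results for reaction diffusion equations with Neumann boundary conditions*, J. Differential Equations, 27 (1978), pp. 266–273.

[6] H. Chen, J. Mao and J. Shen, *Optimal error estimates for the scalar auxiliary variable finite-element schemes for gradient flows*, Numer. Math., 145 (2020), pp. 167–196.

[7] R. Chill, *On the Łojasiewicz–Simon gradient inequality*, J. Funct. Anal., 201 (2003), pp. 572–601.

[8] C. M. Elliott and A. M. Stuart, *The global dynamics of discrete semilinear parabolic equations*, SIAM J. Numer. Anal., 30 (1993), pp. 1622–1663.

[9] M. E. Gurtin and H. Matano, *On the structure of equilibrium phase transitions within the gradient theory of fluids*, Quart. Appl. Math., 46 (1988), pp. 301–317.

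[10] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[11] J. G. Heywood and R. Rannacher, *Finite element approximation of the nonstationary Navier–Stokes problem, Part II: Stability of solutions and error estimates uniform in time*, SIAM J. Numer. Anal., 23 (1986), pp. 750–777.

[12] D. Hou and Z. Qiao, *An implicit–explicit second-order BDF numerical scheme with variable steps for gradient flows*, J. Sci. Comput., 94 (2023), art. 39.

[13] S. Larsson, *The long-time behavior of finite-element approximations of solutions to semilinear parabolic problems*, SIAM J. Numer. Anal., 26 (1989), pp. 348–365.

[14] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht, *First-order methods almost always avoid strict saddle points*, Math. Program., 176 (2019), pp. 311–337.

[15] X. Li, J. Shen and H. Rui, *Energy stability and convergence of SAV block-centered finite difference method for gradient flows*, Math. Comp., 88 (2019), pp. 2047–2068.

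[16] S. Ma, W. Qiu and X. Yang, *Error estimates for the scalar auxiliary variable (SAV) scheme to the Cahn–Hilliard equation*, arXiv:2211.13555, 2022.

[17] H. Matano, *Asymptotic behavior and stability of solutions of semilinear diffusion equations*, Publ. Res. Inst. Math. Sci., 15 (1979), pp. 401–454.

[18] P. Rybka and K.-H. Hoffmann, *Convergence of solutions to Cahn–Hilliard equation*, Comm. Partial Differential Equations, 24 (1999), pp. 1055–1077.

[19] J. Shen and J. Xu, *Convergence and error analysis for the scalar auxiliary variable (SAV) schemes to gradient flows*, SIAM J. Numer. Anal., 56 (2018), pp. 2895–2912.

[20] J. Shen, J. Xu and J. Yang, *The scalar auxiliary variable (SAV) approach for gradient flows*, J. Comput. Phys., 353 (2018), pp. 407–416.

[21] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math., 118 (1983), pp. 525–571.

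[22] Z. Tan and H. Tang, *A general class of linear unconditionally energy stable schemes for the gradient flows, II*, arXiv:2302.02715, 2023.

[23] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.
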